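\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[a4paper]{geometry}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Ordinary planes, octahedra, and space quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A plane is ordinary for a finite point set if it contains precisely three of the points.
Lin and Swanepoel showed that if $n\ge C\max\{K^8,1\}$, then a set of $n$ points in real projective $3$-space with no three collinear and at most $Kn^2$ ordinary planes is within $O(K)$ points of a planar set, a prism, an antiprism, or a coset on a space quartic.
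We give a short proof that needs only $n\ge C\max\{K^2,1\}$.
It rests on Euler's formula, the eight associated points theorem, and double counting.
It uses neither the structure theorems of Green and Tao nor results on non-generic projections of curves.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a finite set $P$ in real projective space, call a line \emph{ordinary} if it contains precisely two points of $P$, and a plane \emph{ordinary} if it contains precisely three.
By the Sylvester--Gallai theorem, a planar set has an ordinary line unless it is collinear.
Kelly and Moser~\cite{KM} raised the guaranteed number to $3|P|/7$.
Green and Tao~\cite{GT} obtained $|P|/2$ for large sets by showing that a set with few ordinary lines lies mostly on a cubic curve.

In $3$-space, Motzkin~\cite{Motzkin} observed that a non-coplanar set may have no ordinary plane at all.
This cannot happen if no three points are collinear, and then the number of ordinary planes is at least quadratic (see Purdy and Smith~\cite{PS}).
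Ball~\cite{Ball} proved that if such a set of $n$ points has at most $Kn^2$ ordinary planes, where $K=o(n^{1/7})$, then all but $O(K)$ of its points lie on two distinct quadrics.
Lin and Swanepoel~\cite[Theorem~1.1]{LS19} determined the sets themselves, up to $O(K)$ points, when $n\ge C\max\{K^8,1\}$.
Their theorem is also the base case of their work on ordinary hyperplanes~\cite{LS20}.
Both proofs project the set from its own points and apply the intermediate structure theorem of Green and Tao \cite[Proposition~5.3]{GT}.

The purpose of this paper is to prove the theorem of Lin and Swanepoel directly.
The argument is shorter and works in a wider range.
A \emph{prism} or an \emph{antiprism} is a projective image of the set
\[
\left\{\left(\cos\tfrac{2k\pi}{m},\sin\tfrac{2k\pi}{m},1\right): 0\le k<m\right\}\cup
\left\{\left(\cos\tfrac{(2k+\varepsilon)\pi}{m},\sin\tfrac{(2k+\varepsilon)\pi}{m},-1\right): 0\le k<m\right\},
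\]
with $\varepsilon=0$ or $\varepsilon=1$, respectively.
The groups on space quartics are recalled in Section~\ref{ssec:groups}.

\begin{theorem}[Full structure theorem]\label{thm:main}
There is an absolute constant $C$ for which the following holds.
Let $K>0$, and let $P\subset\RR\PP^3$ consist of $n\ge C\max\{K^2,1\}$ points, no three collinear, with at most $Kn^2$ ordinary planes.
Then adding and removing $O(K)$ points turns $P$ into one of the following:
\begin{enumerate}
\item a coplanar set;
\item a prism or an antiprism;
\item a coset of a finite subgroup of the smooth real points of an elliptic or acnodal space quartic.
\end{enumerate}
\end{theorem}

Since $\max\{K^2,1\}\le\max\{K^8,1\}$, this contains \cite[Theorem~1.1]{LS19}.

\subsection*{A note on the method}

The first half of the proof follows Ball~\cite[Sections~3--5]{Ball}, who built on Melchior~\cite{Melchior} and on Green and Tao.
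Euler's formula shows that the dual arrangement is almost everywhere regular, and the eight associated points theorem then carries a pencil of quadrics along a line of the arrangement.
For each pair $p,q\in P$ this covers $P$ by planes and quartic curves through $p$ and $q$, and on average $O(K)$ of them suffice.
We prove this in Section~\ref{sec:dual}, where a parity argument with tetrahedra and octahedra takes the place of Ball's tetra-grids.

Ball states the covering for one well-chosen pair, as his weak structure theorem.
We keep the coverings for all pairs, as Green and Tao keep one for each point of a planar set \cite[Section~5]{GT}.
The new observation is that these coverings already force the global structure.
For instance, if a space quartic contains $m$ points of $P$ but misses $p$, then every covering through $p$ has $\Omega(m)$ members, by B\'ezout's theorem.
Summing over all pairs gives $m(n-m)=O(Kn)$.
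A similar count handles planes and conics (Section~\ref{ssec:intermediate}).

The error terms are therefore $O(K)$ from the outset, and the curve we find is an intersection of two quadrics by construction.
This removes the need for the trisecant lemmas, the invariant theory of rational quartics, and the successive refinements of the error term in~\cite{LS19}.
The only substantial results we quote are B\'ezout's theorem, the group law that appears in the statement of Theorem~\ref{thm:main}, and, for $K<1$, the Kelly--Moser bound.

\subsection*{Notation}

The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $C$, which is chosen last.
Curves and surfaces are taken in $\CC\PP^3$, and irreducibility is over $\CC$.
A \emph{space quartic} is an irreducible non-planar curve of degree $4$.

\section{Tools from classical geometry}\label{sec:tools}

\subsection{Intersections of two quadrics}

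We need two cases of B\'ezout's theorem \cite[Lecture~18]{Harris}.

\begin{theorem}[B\'ezout]\label{thm:bezout}
Two quadrics with no common component intersect in a union of irreducible curves of total degree at most $4$.
An irreducible curve of degree $d$ has at most $de$ points on a surface of degree $e$ that does not contain it.
\end{theorem}

By a \emph{base curve} we mean the intersection of two real quadrics with no common component.

\begin{lemma}\label{lem:five}
Suppose that a real plane $\Pi$ contains five points of a base curve $X$, no three of them collinear.
Then $X\cap\Pi$ is the unique conic through these points, and it is irreducible.
Moreover, $X=Q\cap(\Pi\cup\Pi')$ for a real quadric $Q$ and a real plane $\Pi'$.
\end{lemma}

\begin{proof}
The five points lie on a unique conic, which is irreducible.
On $\Pi$, the two quadratic forms defining $X$ are multiples of the equation of this conic, and they are not both zero.
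Hence $X\cap\Pi$ is the conic, and some non-trivial real combination of the two forms vanishes on $\Pi$.
This combination defines a pair of planes $\Pi\cup\Pi'$, and any independent combination defines a suitable $Q$.
\end{proof}

The next lemma is a case of the classical theorem on eight associated points.

\begin{lemma}\label{lem:eight}
Let $\alpha_0,\alpha_1,\beta_0,\beta_1,\gamma_0,\gamma_1$ be linear forms on $\RR^4$, with $\alpha_0,\beta_0,\gamma_0$ linearly independent.
For $i,j,k\in\{0,1\}$, let $p_{ijk}$ be a point at which $\alpha_i,\beta_j,\gamma_k$ vanish and the other three forms do not.
Then a quadric through seven of the points $p_{ijk}$ passes through all eight.
\end{lemma}

\begin{proof}
Regard the points as vectors in $\RR^4$.
The forms $\alpha_0\alpha_1$, $\beta_0\beta_1$, $\gamma_0\gamma_1$ vanish at all eight points.
They are linearly independent, since their differentials at $p_{000}$ are non-zero multiples of $\alpha_0,\beta_0,\gamma_0$.
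The space of quadratic forms has dimension $10$, so the eight points impose at most seven conditions on it.
Thus there is a non-trivial relation $\sum\lambda_{ijk}f(p_{ijk})=0$ valid for all quadratic forms $f$.

The form $\alpha_{1-i}\beta_{1-j}$ is non-zero at $p_{ij0}$ and $p_{ij1}$ and zero at the other six points.
So $\lambda_{ij0}=0$ if and only if $\lambda_{ij1}=0$.
The same holds for the other two indices, and therefore no $\lambda_{ijk}$ is zero.
\end{proof}

\subsection{Groups on quartic curves}\label{ssec:groups}

The groups in Theorem~\ref{thm:main} are given by the following classical result; see \cite[Sections~4.4.5 and~4.4.6]{Muntingh}.

\begin{prop}\label{prop:group}
A space quartic $\delta$ that is a base curve has at most one singular point.
Its set $\delta^*$ of smooth real points, if non-empty, is an abelian group with an element $\omega$ such that four distinct points of $\delta^*$ are coplanar if and only if their sum is $\omega$.
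Either $\delta$ is elliptic, or it has an acnode, a crunode, or a cusp.
In the last two cases the group is isomorphic to $(\RR\setminus\{0\},\cdot)$ and $(\RR,+)$, respectively.
\end{prop}

This is the usual group law on a curve of arithmetic genus one.
Indeed, $\delta$ is isomorphic over $\RR$ to a plane cubic, and the groups on these are listed in \cite[Section~2]{GT}.
The choice of origin affects $\omega$, but not which subsets are cosets.

For two conics we compute the group directly, as is done for a conic and a line in \cite[Section~7]{GT} and for two circles in \cite[Section~3]{LMMSSZ}.

\begin{lemma}\label{lem:twoconics}
Let distinct real planes $\Pi_1,\Pi_2$ cut a real quadric in irreducible conics $\sigma_1,\sigma_2$, each with a real point.
Let $\sigma_i^*$ be the set of real points of $\sigma_i$ off the line $\Pi_1\cap\Pi_2$.
Then $\sigma_1^*$ and $\sigma_2^*$ can both be parametrised by one of the groups $\RR/2\pi\ZZ$, $(\RR\setminus\{0\},\cdot)$, $(\RR,+)$ so that, for some element $\omega$, two points of $\sigma_1^*$ and two points of $\sigma_2^*$ are coplanar if and only if their parameters have sum $\omega$ in the group.

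If the group is $\RR/2\pi\ZZ$, then $\omega=0$, and after a projective transformation the parametrisations are $(\cos t,\sin t,1)$ and $(\cos t,-\sin t,-1)$.
\end{lemma}

\begin{proof}
Take coordinates $[x,y,z,w]$ with $\Pi_1=\{w=0\}$ and $\Pi_2=\{z=0\}$.
View $\sigma_1^*$ and $\sigma_2^*$ in the affine $(x,y)$-plane by means of $[x,y,1,0]$ and $[x,y,0,1]$.
A chord of $\sigma_1^*$ and a chord of $\sigma_2^*$ are coplanar exactly when they meet on $\Pi_1\cap\Pi_2$, that is, when they are parallel in the $(x,y)$-plane.

If $f$ defines the quadric, then the affine equations of both conics have quadratic part $f(x,y,0,0)$.
This is non-zero by irreducibility.
After a linear change of $x,y$ and a scaling of $f$, it is $x^2+y^2$, $xy$, or $x^2$.
So the conics are two circles, two hyperbolas, or two parabolas, with parametrisations
\[
(x_i+\rho_i\cos t,\ y_i+\rho_i\sin t),\qquad (x_i+t,\ y_i+\rho_i/t),\qquad (x_i+\rho_it,\ y_i+\rho_it^2),
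\]
respectively, where $\rho_i\ne0$ for $i=1,2$.
The chord $s,s'$ of $\sigma_1^*$ is parallel to the chord $t,t'$ of $\sigma_2^*$ if and only if, respectively,
\[
s+s'\equiv t+t' \pmod{2\pi},\qquad \rho_1/(ss')=\rho_2/(tt'),\qquad s+s'=t+t'.
\]
Replacing the parameter on $\sigma_2^*$ by its group inverse gives the first assertion.
For the second, apply the map
\[
[x,y,z,w]\mapsto[x-x_1z-x_2w,\ y-y_1z-y_2w,\ \rho_1z-\rho_2w,\ \rho_1z+\rho_2w]
\]
and use the affine chart in which the last coordinate is $1$.
\end{proof}

\section{The dual arrangement}\label{sec:dual}

From now on $P$ is as in Theorem~\ref{thm:main}, and we may assume that it is not coplanar.
Projection from any point of $P$ sends the other points to $n-1$ distinct non-collinear points, which have at least $3(n-1)/7$ ordinary lines~\cite{KM}.
Hence $P$ has at least $n(n-1)/7$ ordinary planes, and $K\ge1/8$.
Replacing $K$ by $\max\{K,1\}$ therefore changes only the implied constants, and we assume that $K\ge1$ and $n\ge CK^2$.

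\subsection{Good vertices}

Let $p^*$ be the plane dual to $p\in P$.
No point lies on all of these planes, so they divide the dual space into convex polytopes, which we call \emph{cells}.
We speak of the \emph{faces} (of dimension two), \emph{edges}, and \emph{vertices} of this arrangement.
Any three of the planes meet in a single point.
The vertices are dual to the planes spanned by $P$, and the vertices on the line $p^*\cap q^*$ are dual to those that pass through $p$ and $q$.

Call a vertex \emph{regular} if it lies on exactly four planes of the arrangement and every face at it is a triangle.
A regular vertex lies on six lines, and so on twelve edges.
Call a vertex \emph{good} if every vertex that can be reached from it along at most two edges, including the vertex itself, is regular.
Otherwise call it \emph{bad}.
For distinct $p,q\in P$, put
\[
\nu(p,q)=1+\text{the number of bad vertices on }p^*\cap q^*.
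\]

\begin{lemma}\label{lem:euler}
The sum of $\nu(p,q)$ over all pairs of distinct points of $P$ is $O(Kn^2)$.
\end{lemma}

\begin{proof}
Fix $p\in P$.
The other planes cut $p^*$ in $n-1$ distinct lines, not all concurrent.
Let $v_k$ be the number of vertices of $p^*$ on exactly $k$ of these lines, and let $f_j$ be the number of faces in $p^*$ with $j$ sides.
The number of edges in $p^*$ equals both $\sum kv_k$ and $\frac12\sum jf_j$.
Euler's formula for the projective plane thus gives Melchior's identity
\[
v_2=3+\sum_{k\ge4}(k-3)v_k+\sum_{j\ge4}(j-3)f_j .
\]
Since $k\le4(k-3)$ for $k\ge4$, it follows that
\[
\sum_{k\ne3}kv_k+\sum_{j\ge4}jf_j\le 6v_2 .
\]
Here $v_2$ is the number of ordinary planes through $p$, so the right-hand side sums over $p$ to at most $18Kn^2$.
The first term on the left controls the edges at vertices that are not on exactly four planes.
Every other irregular vertex is a corner of a non-triangular face and lies on twelve edges, so its edges are controlled by the second term.
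Hence $O(Kn^2)$ edges have an irregular endpoint.

Suppose that a set of vertices contains all irregular vertices and meets $e$ edges.
It has at most $e$ neighbours outside it, all regular, so adding them gives a set that meets at most $13e$ edges.
Doing this twice shows that $O(Kn^2)$ edges have a bad endpoint.
Finally, each edge lies on just one line $p^*\cap q^*$, and each such line has at least as many edges with a bad endpoint as it has bad vertices.
\end{proof}

\subsection{Tetrahedra and octahedra}

Let $v$ be a regular vertex.
In an affine chart centred at $v$, the four planes through $v$ are the zero sets of linear forms $x_1,x_2,x_3,x_4$, any three of which are independent.
Scale them so that $x_1+x_2+x_3+x_4=0$.
The cells at $v$ then correspond to the fourteen non-constant sign patterns of $(x_1,x_2,x_3,x_4)$.

The \emph{degree} of $v$ in a cell is the number of faces of that cell at $v$.
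It is $3$ if the pattern has one or three plus signs, and $4$ if it has two.
Crossing a face changes one sign.
Therefore \emph{of the two cells on a face at a regular vertex, one has degree $3$ there and the other has degree $4$}.

\begin{lemma}\label{lem:cells}
Each cell at a good vertex $v$ is a tetrahedron or a combinatorial octahedron, according as $v$ has degree $3$ or $4$ in it.
All vertices of these cells are regular.
\end{lemma}

\begin{proof}
Let $\Delta$ be a face at $v$.
It is a triangle with regular vertices, each of which has degree $3$ in one of the two cells on $\Delta$.
So one of these cells has degree $3$ at two vertices $u,u'$ of $\Delta$.
Its faces on the edge $uu'$ are triangles $uu'x$ and $uu'y$, and its remaining faces at $u$ and $u'$ must be the triangles $uxy$ and $u'xy$.
These four triangles close up, so the cell is a tetrahedron.
In the other cell, all three vertices of $\Delta$ therefore have degree $4$.

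It follows that the cells of degree $3$ at $v$ are tetrahedra.
It also follows that if $Z$ is a cell of degree $4$ at $v$, then the neighbours $u_1,\dots,u_4$ of $v$ in $Z$, taken in cyclic order, have degree $4$ in $Z$.
Besides $v$, $u_{i-1}$ and $u_{i+1}$, the vertex $u_i$ has one more neighbour $w_i$ in $Z$.
The second face of $Z$ on the edge $u_iu_{i+1}$ is a triangle whose third vertex is both $w_i$ and $w_{i+1}$.
Hence all the $w_i$ coincide, and $Z$ is an octahedron.

In both cases every vertex of the cell is within two edges of $v$, and so is regular.
\end{proof}

For a cell $Z$, let $P(Z)$ be the set of $p\in P$ such that $p^*$ passes through a vertex of $Z$.
Consider the cells at a good vertex.

If $T$ is one of the tetrahedra, then $|P(T)|\le8$, since $T$ has four face planes and each of its vertices lies on one further plane.

If $Z$ is one of the octahedra, then the only planes through its vertices are its eight face planes.
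Its three pairs of opposite vertices are dual to linear forms $\alpha_0,\alpha_1$; $\beta_0,\beta_1$; $\gamma_0,\gamma_1$.
Each face contains one vertex from each pair, so $P(Z)$ is a set of eight points $p_{ijk}$ as in Lemma~\ref{lem:eight}.

\begin{lemma}\label{lem:spread}
Let $v$ be a good vertex.
If a quadric contains $P(T)$ for one tetrahedron $T$ at $v$, then it contains $P(Z)$ for every cell $Z$ at $v$.
\end{lemma}

\begin{proof}
Let $Z$ be an octahedron at $v$ that shares a face with $T$.
The three vertices of this face lie on every face plane of $Z$ except the opposite one.
So the quadric contains seven points of $P(Z)$, and by Lemma~\ref{lem:eight} it contains all eight.

Next let $T'$ be another tetrahedron that shares with $T$ an edge at $v$.
The other two cells around this edge are octahedra, each sharing a face with $T$ and a face with $T'$.
Together they contain all four vertices of $T'$, so the quadric contains $P(T')$.

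The tetrahedron in which only $x_i$ is positive shares an edge at $v$ with the one in which only $x_j$ is negative, whenever $i\ne j$.
Repeating the previous step therefore reaches all eight tetrahedra at $v$, and the first step then gives all the octahedra.
\end{proof}

\subsection{Covering by base curves}

The next lemma and Lemma~\ref{lem:euler} are all that we shall use from this section.

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $p,q\in P$ be distinct.
The planes spanned by $P$ that pass through $p$ and $q$ can be divided into at most $\nu(p,q)$ single planes, called \emph{exceptional}, and at most $\nu(p,q)$ families, called \emph{runs}, with the following properties.
\begin{enumerate}
\item Each plane in a run contains exactly four points of $P$.
\item For each run there is a base curve, with no component of degree $3$, that contains every point of $P$ on the planes of the run, including $p$ and $q$.
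\end{enumerate}
\end{lemma}

\begin{proof}
The exceptional planes are those dual to the bad vertices on $p^*\cap q^*$.
The runs are dual to the maximal sequences of consecutive good vertices on this line.
Only (ii) needs proof.

Take a vertex $v$ of such a sequence and a tetrahedron $T$ at $v$.
Since $|P(T)|\le8$, two linearly independent real quadratic forms vanish on $P(T)$.
Let $X$ be their common zero set.
The edge joining two consecutive good vertices belongs to a tetrahedron.
So by Lemma~\ref{lem:spread} and induction, $X$ contains $P(Z)$ for every cell $Z$ at every vertex of the sequence.

Suppose that the two forms have a common factor.
Then $X$ is the union of a plane and a line, and for an octahedron $Z$ at $v$ the plane contains at least six of the points $p_{ijk}$ of $P(Z)$.
Three of these have the same index $i$, so the plane is $\{\alpha_i=0\}$.
But that plane contains only four points of $P$.
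Thus $X$ is a base curve.

Suppose that $X$ has a component $\tau$ of degree $3$.
It is not planar, as otherwise both quadrics would contain its plane.
So every plane has at most three points on $\tau$.
The rest of $X$ is at most a line, so there are $x,y\in P$ with $P\cap X\subseteq\tau\cup\{x,y\}$.
The plane dual to $v$, or to a neighbour of $v$, contains four points of $P\cap X$, and hence contains $x$ or $y$.
In other words, $v$ and all its neighbours lie on $x^*\cup y^*$.

Choose two planes of the arrangement through $v$ other than $x^*$ and $y^*$.
Their common line has at most two points on $x^*\cup y^*$, so its only vertices are $v$ and one neighbour.
Both are regular, which forces $n=6$, a contradiction.
\end{proof}

\section{Ordinary planes}\label{sec:proof}

We first show that a space quartic, a plane, or a conic cannot contain an intermediate number of points of $P$.
The pigeonhole principle then places all but $O(K)$ points on a plane or a base curve.
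In Section~\ref{ssec:full} we identify the coset.

\subsection{The intermediate structure theorem}\label{ssec:intermediate}

\begin{lemma}\label{lem:quarticgap}
A space quartic $\delta$ contains either $O(K)$ or $n-O(K)$ points of $P$.
\end{lemma}

\begin{proof}
Let $m=|P\cap\delta|$, and apply Lemma~\ref{lem:cover} to any $p\in P\setminus\delta$ and $q\in P\setminus\{p\}$.
The base curve of a run has degree at most $4$ and passes through $p$, so it cannot contain $\delta$.
One of its two quadrics therefore meets $\delta$ in at most eight points.
An exceptional plane meets $\delta$ in at most four points.
Hence $m\le12\nu(p,q)$.
Summing over $p$ and $q$ and using Lemma~\ref{lem:euler}, we get $m(n-m)(n-1)=O(Kn^2)$.
So the smaller of $m$ and $n-m$ is $O(K)$.
\end{proof}

\begin{lemma}\label{lem:planegap}
A plane $\Pi$ contains $O(K)$, $n/2\pm O(K)$, or $n-O(K)$ points of $P$.
In the middle case, each irreducible conic $\sigma\subset\Pi$ contains either $O(K)$ or $n/2\pm O(K)$ points of $P$.
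\end{lemma}

\begin{proof}
We may assume that $\Pi$ is real, since the real points of any other plane are collinear.
Let $m=|P\cap\Pi|$ and $k=n-m$.
Throughout, $a,a'$ denote distinct points of $P\cap\Pi$, and $x,y$ denote distinct points of $P\setminus\Pi$.
Any plane other than $\Pi$ contains at most two points of $P\cap\Pi$.

There are $m(m-1)k$ triples $(a,a',x)$.
At most $2Kn^2$ of them span an ordinary plane.
Each of the others spans a plane containing some $y$, and is then determined by $(a,x,y)$.
So $m(m-1)k\le mk(k-1)+2Kn^2$, that is,
\begin{equation}\label{eq:upper}
mk(m-k)\le 2Kn^2 .
\end{equation}

For the opposite inequality, let $A$ be either $P\cap\Pi$ or $P\cap\sigma$.
Call a triple $(a,x,y)$ with $a\in A$ \emph{matched} if its plane contains exactly one further point $a'$ of $P$, and $a'\in A$.
A matched triple is determined by $(a,a',x)$, so there are at most $|A|(|A|-1)k$ of them.

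We claim that for fixed $x,y$, at most $6\nu(x,y)$ points $a\in A$ give an unmatched triple.
Apply Lemma~\ref{lem:cover} to $x,y$.
An exceptional plane contains at most two points of $A$, so it is enough to show that each run accounts for at most four unmatched triples.
This is clear unless the planes of the run contain at least five points of $A$.
In that case Lemma~\ref{lem:five} shows that its base curve $X$ lies in a union of two planes $\Pi\cup\Pi'$, and that $P\cap X\cap\Pi\subseteq A$ for either choice of $A$.
Since $x,y\in X\setminus\Pi$, we have $x,y\in\Pi'$.
A plane of the run other than $\Pi'$ meets $\Pi'$ only in the line $xy$.
Its other two points of $P$ therefore lie in $X\cap\Pi$, hence in $A$, and both give matched triples.
The plane $\Pi'$ contains at most two points of $A$, and the claim follows.

By the claim and Lemma~\ref{lem:euler}, $|A|k(k-1)\le|A|(|A|-1)k+O(Kn^2)$, that is,
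\begin{equation}\label{eq:lower}
|A|\,k\,(k-|A|)\le O(Kn^2).
\end{equation}
With $A=P\cap\Pi$, inequalities \eqref{eq:upper} and \eqref{eq:lower} give
\[
m\,(n-m)\,|n-2m|=O(Kn^2).
\]
Two of the three factors are at least $n/3$, so the remaining one is $O(K)$.
This is the first assertion.
If $k=n/2\pm O(K)$ and $A=P\cap\sigma$, then \eqref{eq:lower} gives $|A|=O(K)$ or $|A|\ge k-O(K)$.
As $|A|\le m$, the second assertion follows.
\end{proof}

\begin{lemma}[Intermediate structure theorem]\label{lem:intermediate}
All but $O(K)$ points of $P$ lie on one of the following:
\begin{enumerate}
\item a plane;
\item two irreducible conics, cut from a real quadric by distinct real planes, each containing $n/2\pm O(K)$ points of $P$;
\item a space quartic that is a base curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n/K\ge CK$ and $C$ is large, any quantity that is $\Omega(n/K)$ rules out the alternative $O(K)$ in Lemmas~\ref{lem:quarticgap} and~\ref{lem:planegap}.
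If some plane contains $n-O(K)$ points of $P$ we are in case (i), so assume that none does.

Suppose that some plane $\Pi$ contains $n/2\pm O(K)$ points of $P$.
By Lemma~\ref{lem:euler}, there are $p\in P\cap\Pi$ and $q\in P\setminus\Pi$ with $\nu(p,q)=O(K)$.
The planes $pqa$, for $a\in P\cap\Pi\setminus\{p\}$, are distinct, so some run contains $\Omega(n/K)$ of them.
Each of these has a fourth point of $P$, which is not on $\Pi$, and these fourth points are distinct.
Thus the base curve $X$ of the run contains $\Omega(n/K)$ points of $P$ on $\Pi$, and $\Omega(n/K)$ points of $P$ off $\Pi$.

By Lemma~\ref{lem:five}, $X=Q\cap(\Pi\cup\Pi')$.
The points off $\Pi$ lie on $\Pi'$, so by the same lemma both $Q\cap\Pi$ and $Q\cap\Pi'$ are irreducible conics.
Lemma~\ref{lem:planegap} now shows that $\Pi'$ contains $n/2\pm O(K)$ points of $P$, and then that each of the two conics does.
The conics share at most two points, so we are in case (ii).

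It remains to treat the case in which every plane contains $O(K)$ points of $P$.
Choose any $p,q$ with $\nu(p,q)=O(K)$.
The exceptional planes together contain $O(K^2)$ points of $P$, which is at most $n/2$.
So the base curve $X$ of some run contains $\Omega(n/K)$ points of $P$, and the same is true of one of its at most four components.
This component is not planar, so it is neither a line nor a conic, and by Lemma~\ref{lem:cover} it does not have degree $3$.
Hence it is a space quartic and equals $X$.
Lemma~\ref{lem:quarticgap} gives case (iii).
\end{proof}

The proof above is the only step that needs $n\ge CK^2$ rather than $n\ge CK$.
We do not know whether the weaker condition suffices for Theorem~\ref{thm:main}.

\subsection{Cosets and the full structure theorem}\label{ssec:full}

The last ingredient is a standard fact about sets that are nearly closed under addition, in the spirit of Fournier~\cite{Fournier}.
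It is a variant of \cite[Proposition~A.5]{GT}, and we include a proof.

\begin{lemma}\label{lem:coset}
Let $A,B$ be finite subsets of an abelian group $G$, let $\omega\in G$ and $M\ge1$, and put $N=|A|$.
Suppose that $\bigl||B|-N\bigr|\le M$, and that $\omega-a-a'-b\in B$ for all but at most $MN|B|$ triples $(a,a',b)\in A\times A\times B$.
If $N/M$ exceeds a suitable absolute constant, then there are a finite subgroup $H$ and $x,y\in G$ with $2x+2y-\omega\in H$ such that $A$ differs from $H+x$, and $B$ differs from $H+y$, in $O(M)$ elements.
\end{lemma}

\begin{proof}
By averaging, there is $b_0\in B$ such that $D=\omega-b_0-B$ contains $a+a'$ for all but at most $MN$ pairs $(a,a')\in A\times A$.
Let
\[
A_0=\{a\in A:|(A+a)\setminus D|\le N/20\},\qquad H=A_0-A_0 .
\]
Then $|A\setminus A_0|\le20M$.
For $a,a'\in A_0$, the sets $A+a$ and $A+a'$ share at least $19N/10-|D|\ge7N/8$ elements.
Thus $|A\cap(A+h)|\ge7N/8$ for every $h\in H$.

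If $g\in H+H$, it follows that $|A\cap(A+g)|\ge3N/4>40M$.
Then $A_0$ meets $A_0+g$, so $g\in H$.
Hence $H$ is a finite subgroup, and $A_0\subseteq H+x$ for any fixed $x\in A_0$.
Since $\sum_{g\in G}|A\cap(A+g)|=N^2$, we also have $|H|\le8N/7$.

Each element of $H+2x$ therefore equals $a+a'$ for at least $2|A_0|-|H|\ge N/2$ pairs from $A_0$.
So at most $2M$ elements of $H+2x$ lie outside $D$, and $N-20M\le|H|\le N+3M$.
Consequently $A$ differs from $H+x$, and $D$ differs from $H+2x$, in $O(M)$ elements.
The same then holds for $B$ and $H+y$, where $y=\omega-b_0-2x$.

Finally, the equation $a+a'+b+b'=\omega$ has $\Omega(N^3)$ solutions in $A\times A\times B\times B$.
Only $O(MN^2)$ of them involve an element of $A\setminus(H+x)$ or $B\setminus(H+y)$.
Any other solution shows that $2x+2y-\omega\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (i) of Lemma~\ref{lem:intermediate} is case (i) of the theorem.
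In case (ii), with conics $\sigma_1\subset\Pi_1$ and $\sigma_2\subset\Pi_2$, put $A=P\cap\sigma_1^*$ and $B=P\cap\sigma_2^*$.
In case (iii), with quartic $\delta$, put $A=B=P\cap\delta^*$.
Identify $A$ and $B$ with subsets of the group $G$ given by Lemma~\ref{lem:twoconics} or Proposition~\ref{prop:group}.
In both cases $|A|=\Omega(n)$ and $|B|=|A|\pm O(K)$, and the set $E$ of remaining points of $P$ has size $O(K)$.

Consider the triples $(a,a',b)\in A\times A\times B$.
Only $O(n^2)$ of them have a repeated point.
Each of the others spans a plane that contains at most four points of $B$.
Since such a plane is determined by $a$, $a'$ and any third point of $P$ on it, $O(Kn^2)$ triples span a plane that meets $E$.
Also, $O(Kn^2)$ triples span an ordinary plane.

For every remaining triple, the plane contains a fourth point $b'\in A\cup B$.
In fact $b'\in B$, because in the case of two conics the plane meets $\Pi_1$ only in the line $aa'$.
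Thus $\omega-a-a'-b=b'\in B$, and Lemma~\ref{lem:coset} applies with $M=O(K)$.
We obtain cosets $H+x$ and $H+y$ that differ from $A$ and $B$ in $O(K)$ elements, with $2x+2y-\omega\in H$.

As $|H|=\Omega(n)$, the group $G$ is neither $(\RR\setminus\{0\},\cdot)$ nor $(\RR,+)$, whose finite subgroups have at most two elements.
In the quartic case, $\delta$ is therefore elliptic or acnodal, and $P$ differs from $H+x$ in $O(K)$ points.
This is case (iii) of the theorem.

In the case of two conics, $G=\RR/2\pi\ZZ$ and $\omega=0$, and $H$ consists of the multiples of $2\pi/m$ for some $m$.
After the projective transformation of Lemma~\ref{lem:twoconics}, the two cosets are regular $m$-gons on the unit circles centred on the $z$-axis at heights $1$ and $-1$.
Their vertices are at the angles $H+x$ and $H-y$.
Since $2x+2y\in H$, the offset $x+y$ between them is a multiple of $\pi/m$.
The two polygons thus form a prism or an antiprism, which is case (ii) of the theorem.
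\end{proof}

\end{document}
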